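# Lepton Electric Dipole Moments in Supersymmetric Seesaw Models to All Orders in the Leading Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract**

For supersymmetric seesaw models with real universal soft terms, we obtain the charged-lepton electric dipole moments (EDMs) to all orders in the leading logarithms of the neutrino Yukawa, top Yukawa and gauge couplings, for any heavy-neutrino spectrum. The flavour structure is found in closed form, and the diagonal $A$ terms are shown to be real at every loop order. Even the lowest order contains new terms, which can change the known result by a large factor or reverse its sign. We also show that degenerate heavy neutrinos generate EDMs, with only two flavours and without charged-lepton Yukawa suppression, through leptogenesis phases absent from the earlier formulae. Finally, we find the exact maximum over all textures of the terms of order $Y_\nu^4$, and a bound on $d_e$ at small $\tan\beta$ that holds to all orders in $Y_\nu$ and contains only observables.

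---

Electric dipole moments are among the few laboratory probes of CP violation near the unification scale. If neutrino masses come from the seesaw mechanism [1] and the theory is supersymmetric, the neutrino Yukawa matrix $Y_\nu$ is imprinted on the slepton soft terms [2]. Its phases then induce lepton EDMs along with lepton flavour violation (LFV), even when the soft terms start out real and universal. The largest terms cancel, so the size of the effect is delicate to compute.

The first estimate found a Jarlskog-type suppression, requiring three generations and extra charged-lepton Yukawa couplings [3]. Ellis, Hisano, Raidal and Shimizu [4] showed that non-degenerate heavy neutrinos remove this suppression, and attributed the effect to imaginary diagonal $A$ terms with two logarithms. Masina [5] found such terms too, and added a contribution growing as $\tan^3\beta$. Farzan and Peskin [6] found instead that the diagonal $A$ terms are real through order $Y_\nu^4$, which leaves one logarithm at small $\tan\beta$. Demir and Farzan [7] then added a term with three logarithms, linear in the gaugino mass. Theirs is the most complete formula we know of. The formulae of [4–7] all stop at order $Y_\nu^4$ in the non-degeneracy effect, which vanishes for equal masses. Upper limits from LFV were derived in [8], assuming no cancellations among the heavy neutrinos.

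In this letter we replace these expansions by a solution valid to all orders in the leading logarithms. This matters because observable EDMs need Yukawa couplings of order one. We extend the reality of the diagonal $A$ terms to all loops, and then solve the renormalization-group equations (RGEs) through all the thresholds. We next show that the assumption of non-degeneracy can be dropped. Lastly, we determine how large the effect can be, without choosing a texture.

We use the superpotential
$$
W=N\,Y L H_u-E\,Y_eLH_d+\tfrac12N\mathcal MN^T+\mu H_uH_d ,\tag{1}
$$
where $Y\equiv Y_\nu$, the fields $N$ and $E$ are row vectors, and the number $n$ of singlets is arbitrary. The couplings are given at $\Lambda=2\times10^{16}$ GeV, with $Y_e$ and $\mathcal M={\rm diag}(M_1\le\dots\le M_n)$ real and diagonal. The soft terms at $\Lambda$ are fixed by $m_0$, $m_{1/2}$, $A_0$ and a sneutrino bilinear $B_0\mathcal M$. These parameters, $\mu$ and the Higgs $B$ term are real, with signs as in [9]. We neglect powers of soft masses over $M_k$.

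Let $\epsilon=1/16\pi^2$ and $t=\epsilon\ln(\Lambda^2/Q^2)$. The values of $t$ at $Q=M_k$ and at the sparticle scale are $t_k$ and $t_S$. We define
$$
(K_k)_{ij}=Y^*_{ki}Y_{kj},\qquad S_p=\sum_kt_k^pK_k,\qquad J_{ij}={\rm Im}\,[(S_1)_{ij}(S_2)_{ji}],\tag{2}
$$
$$
X_1=3m_0^2+A_0^2,\qquad X_2=6m_0^2+4A_0^2,\qquad G=3g_2^2+g'^2,\qquad T=3y_t^2 .
$$

Our main tool is analytic continuation into superspace [10], which was applied to the seesaw at one loop in [11]. It states that, in a supersymmetric scheme and at any loop order, the soft terms follow from the wave functions and gauge couplings of the unbroken theory by promoting its parameters to superfields.

Multiply all Yukawa matrices by $s$ and $\mathcal M$ by $s_M$, and give all chiral fields the initial normalization $Z_0$. The phases of $s$ and $s_M$ can be removed by flavour-blind rephasings, which do not change the perturbative wave functions. After an overall $Z_0$ is factored out, each wave-function matrix $Z$ therefore depends on these parameters only through $x=|s|^2/Z_0^3$ and $x_M=|s_M|^2/Z_0^2$.

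With $\vartheta=-\theta^2$, our boundary conditions are $s=1+A_0\vartheta$, $s_M=1+B_0\vartheta$, $Z_0=1-m_0^2\vartheta\bar\vartheta$ and $g_a^2(\Lambda)\to x_g\,g_a^2(\Lambda)$. Hence
$$
x=1+A_0(\vartheta+\bar\vartheta)+X_1\vartheta\bar\vartheta,\qquad
x_g=1-m_{1/2}(\vartheta+\bar\vartheta)+2m_{1/2}^2\vartheta\bar\vartheta .\tag{3}
$$
The last coefficient in $x_g$ has real higher-loop corrections, which we shall not need.

Write the continued wave function as $Z+\vartheta Z'+\bar\vartheta Z'^\dagger+\vartheta\bar\vartheta Z''$, with $Z=U^\dagger U$. Removing $Z'$ by a chiral field redefinition and normalizing the fields gives, for Hermitian $Z'$,
$$
a=-U^{-\dagger}Z'U^{-1},\qquad m^2=m_0^2+a^2-U^{-\dagger}Z''U^{-1},\tag{4}
$$
$$
A_e=(A_0+a_{H_d})\hat Y_e+\hat Y_ea_L+a_E\hat Y_e .\tag{5}
$$
Here $\hat Y_e$ is the low-energy Yukawa matrix. The unitary freedom in the matrices $U$ is used to set $\hat Y_e={\rm diag}(y_e,y_\mu,y_\tau)$.

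**Result 1.** *At every loop order, including the heavy-neutrino thresholds, $a_L$ and $a_E$ are Hermitian. Thus ${\rm Im}(A_e)_{ii}=0$ in the mass basis. The running gaugino masses and the Higgs $B$ term are also real.*

*Proof.* The matrix $Z$ is Hermitian for all real $x,x_M,x_g$. So is its derivative
$$
Z'=(A_0\partial_x+B_0\partial_{x_M}-m_{1/2}\partial_{x_g})Z ,
$$
and hence so is $a$. The diagonal entries of (5) are then real. The $B$ term is shifted by the real number $a_{H_u}+a_{H_d}$. The gaugino masses are obtained by applying the same derivative to the real functions $-\ln g_a^2$. ∎

The proof applies to quarks as well, where this reality was observed numerically in [12]. The EDMs must therefore come from a misalignment between different soft terms, which we now calculate.

The leading logarithms are the limit $\epsilon\to0$ at fixed couplings and fixed $t_k$. They are given by one-loop running with tree-level matching. Take kinetic terms $L^\dagger Z_LL+NZ_NN^\dagger$, and omit for now the charged-lepton and down-quark Yukawa couplings. With a dot for $d/dt$, the RGEs are
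$$
\dot Z_L=\frac{x\,Y^\dagger Z_N^{-1}Y}{Z_{H_u}}-\frac G2Z_L,\qquad
\dot Z_N=\frac{2x\,YZ_L^{-1}Y^\dagger}{Z_{H_u}},
$$
$$
\dot Z_{H_u}=x\,{\rm tr}(Y^\dagger Z_N^{-1}YZ_L^{-1})+\Big(T-\frac G2\Big)Z_{H_u}.\tag{6}
$$
In these variables the superpotential does not run, so $\mathcal M$ stays diagonal. Integrating out the heaviest active singlet sets $N_k=O(1/M_k)$. The matching rule is therefore to delete row $k$ of $Y$, and row and column $k$ of $Z_N$. Replacing $M_k$ by the physical mass changes $t_k$ only by $O(\epsilon)$.

**Result 2.** *For any $Y$ and any heavy spectrum, the solution is $Z_L=e^{-\int G\,dt/2}\,\Phi$, where $\Phi$ depends on the scale only through one flavour-blind variable $\tau$. Start from $\Phi=Z_N=1$ at $\tau=0$. Over an interval $\Delta\tau$ with no threshold,*
$$
\Phi\to\Phi\,\big(1+3\Delta\tau\,\Phi^{-1}Y^\dagger Z_N^{-1}Y\big)^{1/3},\qquad
Z_N\to\big(1+3\Delta\tau\,Y\Phi^{-1}Y^\dagger Z_N^{-1}\big)^{2/3}Z_N .\tag{7}
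$$
*At $\tau_k=\tau(t_k)$, apply the deletion rule. The final $\Phi(\tau_1,\dots,\tau_n)$ is thus an explicit algebraic function. The $\tau_k$ follow from the two scalar equations*
$$
\dot\tau=\frac{x\,e^{\int_0^t(G-T)dt'}}{\det\Phi},\qquad
\frac{d}{dt}\ln(T\det\Phi)=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}9g'^2-2T,\tag{8}
$$
*with $\tau(0)=0$ and $T(0)=3x\,y_t^2(\Lambda)$.*

*Proof.* Define $\dot\tau=x\,e^{\int G\,dt/2}/Z_{H_u}$. The first two equations in (6) become
$$
\frac{d\Phi}{d\tau}=Y^\dagger Z_N^{-1}Y,\qquad \frac{dZ_N}{d\tau}=2Y\Phi^{-1}Y^\dagger .\tag{9}
$$
Let $\Phi_*,Z_*$ be the values at the start of an interval. Put $K_L=\Phi_*^{-1}Y^\dagger Z_*^{-1}Y$ and $K_N=Y\Phi_*^{-1}Y^\dagger Z_*^{-1}$. Both are similar to non-negative Hermitian matrices, so the powers in (7) are defined. Since $K_NY=YK_L$, differentiating (7) gives
$$
\frac{d\Phi}{d\tau}=Y^\dagger Z_*^{-1}(1+3\Delta\tau K_N)^{-2/3}Y,\qquad
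\frac{dZ_N}{d\tau}=2Y(1+3\Delta\tau K_L)^{-1/3}\Phi_*^{-1}Y^\dagger ,
$$
which is (9). The trace term in (6) equals $Z_{H_u}\,d\ln\det\Phi/dt$, so $Z_{H_u}=e^{\int(T-G/2)dt}\det\Phi$. Inserting this in $\dot\tau$ and in the top Yukawa RGE gives (8). ∎

Supersymmetry breaking enters $\Phi$ only through the numbers $\tau_k$. Following the idea of expanding supersymmetric solutions in $\vartheta$ [13], we insert (3) in (8). Then $\tau_k\to\tau_k+\alpha_k(\vartheta+\bar\vartheta)+\beta_k\vartheta\bar\vartheta$, with real $\alpha_k,\beta_k$. Up to multiples of the identity, (4) gives
$$
a_L=-U^{-\dagger}\Phi'U^{-1},\qquad \delta m^2_{\tilde L}=a_L^2-U^{-\dagger}\Phi''U^{-1},\qquad U^\dagger U=\Phi,
$$
$$
\Phi'=\sum_k\alpha_k\frac{\partial\Phi}{\partial\tau_k},\qquad
\Phi''=\sum_k\beta_k\frac{\partial\Phi}{\partial\tau_k}+\sum_{k,l}\alpha_k\alpha_l\frac{\partial^2\Phi}{\partial\tau_k\partial\tau_l}.\tag{10}
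$$
For the right-handed sleptons, the Yukawa term in $\dot Z_E$ is $2xY_eZ_L^{-1}Y_e^\dagger/Z_{H_d}$. To first order in $Y_e^2$ and all orders in $Y$, it integrates to
$$
Z_E\propto1+2x\,Y_e\Big[\int_0^{t_S}dt\;e^{\int_0^t3(g_2^2+g'^2)dt'}\,\Phi(t)^{-1}\Big]Y_e^\dagger .\tag{11}
$$
Equation (4) then gives $a_E$ and $\delta m^2_{\tilde E}$.

The deletion rule also accounts for the disagreement between [5] and [6]. Above the thresholds $a_N\simeq-2A_0t\,YY^\dagger$. If the surviving rows of $A_\nu$ are left unchanged when $N_l$ is removed, row $k$ keeps a term $-2A_0t_l(YY^\dagger)_{kl}Y_{lj}$ that our rule deletes. Integrating this term in $\dot a_L=-Y^\dagger A_\nu$ would give
$$
{\rm Im}(A_e)_{ii}=2A_0y_i\sum_{k<l}t_l(t_k-t_l)\,{\rm Im}(K_kK_l)_{ii},
$$
which is exactly Eq. (9) of [5]. In components, the term is cancelled by the tree-level shift $-b_{kl}Y_{lj}/M_l$. Here $b_{kl}=-2A_0t_l(YY^\dagger)_{kl}M_l$ is the induced off-diagonal sneutrino bilinear. This confirms the explanation suggested in [6]. A component calculation that omits the shift will find spurious EDMs.

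To compare with earlier formulae, we expand our solution. Equation (9) gives
$$
\Phi=1+\sum_k\tau_kK_k-\sum_{k,l}\min(\tau_k,\tau_l)^2K_kK_l+\dots
$$
Solving (8) to second order, with $G$ and $T$ now taken at $\Lambda$, we find
$$
\Phi=1+xS_1+\tfrac12xx_gGS_2-x^2\big(\tfrac12TS_2+R\big)+O(t^3),\tag{12}
$$
$$
R=\sum_{k,l}\Big[\min(t_k,t_l)^2K_kK_l+K_k\,{\rm tr}K_l\int_0^{t_k}\min(t,t_l)\,dt\Big].
$$
The $(\vartheta,\vartheta\bar\vartheta)$ components of $x$ and $x^2$ are $(A_0,X_1)$ and $(2A_0,X_2)$. Those of $xx_g$ are $(A_0-m_{1/2},\,X_1-2A_0m_{1/2}+2m_{1/2}^2)$. In ${\rm Im}(a_L\delta m^2_{\tilde L})_{ii}$, the product of any term of (12) with itself is Hermitian and drops out. The cross terms give
$$
C_i\equiv{\rm Im}(a_L\,\delta m^2_{\tilde L})_{ii}=\frac\Omega2\sum_jJ_{ij}-2A_0^3\,{\rm Im}(S_1R)_{ii}+O(t^4),\tag{13}
$$
$$
\Omega=G\,m_{1/2}\,(3m_0^2-A_0^2+2A_0m_{1/2})-2TA_0^3 .\tag{14}
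$$
Restoring $Y_e$ adds only diagonal matrices to (12), and these do not affect (13).

The coefficient $\Omega$ can be checked in components. At order $Y^2$, the flavour-violating parts of $a_L$ and $m^2_{\tilde L}$ are driven by the running neutrino trilinear parameter $A$ and by $X=m^2_{\tilde L}+m^2_{\tilde N}+m^2_{H_u}+A^2$. Their misalignment is measured by $A\dot X-\dot AX$. At $t=0$ the standard RGEs [9] give $\dot A=-TA_0-Gm_{1/2}$ and $\dot X=2Gm_{1/2}^2-TX_1+2A_0\dot A$. These reproduce $A\dot X-\dot AX=\Omega$.

The part $3g_2^2m_{1/2}(3m_0^2-A_0^2)$ of $\Omega$ is the result of [7]. The $A_0m_{1/2}^2$ term, the top term and the $Y^6$ term in (13) are new. All have the same number of loops and logarithms as that result. The small-$\tan\beta$ term of [6] has one loop and two logarithms fewer, and should be added when $M_1$ is close to $\Lambda$.

For equal masses, $\Phi$ is a function of $Y^\dagger Y$ alone. Then $a_L$ and $\delta m^2_{\tilde L}$ commute, and every leading logarithm in $C_i$ vanishes. The next logarithm does not.

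**Result 3.** *Let $\mathcal M=M\cdot{\bf 1}$ and $t_M=t(M)$, and neglect $Y_e$. At order $Y^6$, the term in $C_i$ with the most logarithms is*
$$
C_i=4\epsilon\,t_M^2A_0^3\;{\rm Im}\big(Y^\dagger Y\,Y^\dagger Y^*Y^TY\big)_{ii}
=4\epsilon\,t_M^2A_0^3\,\frac{M^2}{v_u^4}\,{\rm Im}\big(Y^\dagger Y\,m_\nu^\dagger m_\nu\big)_{ii},\tag{15}
$$
*where $m_\nu=v_u^2\,Y^TY/M$ is the tree-level light-neutrino mass matrix.*

*Proof.* The one-loop threshold correction to the normalized $Z_L$ is [6,11]
$$
\epsilon\,\hat Y^\dagger\big[1-\ln(\hat M\hat M^\dagger/Q^2)\big]\hat Y ,
$$
where hats denote running, canonically normalized parameters. At $Q=M$ we have $Z_N\simeq1+2xt_MYY^\dagger$, and so
$$
\hat M\hat M^\dagger\simeq x_MM^2\,[\,1-2xt_M(YY^\dagger+Y^*Y^T)\,].
$$
Thus $\Phi$ acquires the term $2\epsilon\,t_Mx^2\,\Gamma$, with $\Gamma=Y^\dagger Y^*Y^TY$.

Two-loop running cannot produce $\Gamma$, because anomalous dimensions are independent of $\mathcal M$ and respect $U(n)$ rotations of the singlets. Two-loop matching can produce it, but without a logarithm. All other terms through order $Y^4$ are polynomials in $Y^\dagger Y$. What remains is the cross term with $xt_MY^\dagger Y$, whose coefficient is $2\epsilon t_M^2(A_0X_2-2A_0X_1)=4\epsilon t_M^2A_0^3$. ∎

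For example, take two singlets coupled to $(e,\tau)$ by
$$
Y=y_0\begin{pmatrix}e^{i\varphi}&0\\1&1\end{pmatrix}.\tag{16}
$$
Then $(Y^\dagger Y)_{e\tau}=y_0^2$ and $\Gamma_{\tau e}=y_0^4(2+e^{2i\varphi})$, so $C_e=4\epsilon t_M^2A_0^3y_0^6\sin2\varphi$. Every $K_k$ is real here, so all the formulae of [3–7] give zero. Invariants of Majorana type are known from spurion analyses [14]. Equation (15) shows that one is generated in this model, and gives its coefficient.

We draw three conclusions about the soft terms:

(i) The enhancement proposed in [4] exists, but imaginary diagonal $A$ terms do not contribute to it at any order.

(ii) Its leading logarithms begin with (13) and are summed by (7)–(11). They do not depend on the phases of the rows of $Y$, which are the leptogenesis phases called $P_1$ in [4].

(iii) These phases do enter at the next logarithmic order. They need neither non-degeneracy nor three generations.

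We now turn to the observables. The dipole matrix $D$ is defined by ${\cal L}=-\frac e2\,\bar l_RD\,\sigma^{\mu\nu}l_LF_{\mu\nu}+{\rm h.c.}$ Up to a common sign convention, $d_i=e\,{\rm Im}D_{ii}$. At one sparticle loop and first order in the Higgs expectation values, the mass-insertion series of [4] sums to
$$
D=\kappa\sum_{a,b}f[r_a,l_b]\;\Pi^E_a\big[m(\tilde A+a_L)+a_Em\big]\Pi^L_b+m\,h_L+h_E\,m,\tag{17}
$$
$$
\kappa=\epsilon g'^2M_B,\qquad f(z)=\int_0^1\frac{u(1-u)\,du}{(1-u)M_B^2+uz}.
$$
Here $m$ is the lepton mass matrix and $M_B$ is the bino mass. The parameter $\tilde A$ is the flavour-blind trilinear parameter minus $\mu\tan\beta$. The projectors $\Pi^E_a$ and $\Pi^L_b$ belong to the eigenvalues $r_a$ of $m^2_{\tilde E}$ and $l_b$ of $m^2_{\tilde L}$, and $f[\dots]$ denotes a divided difference.

The matrices $h_{L,E}$ collect the diagrams without left-right slepton mixing. They are Hermitian, because Result 1 leaves no phase in the gaugino-higgsino sector. They therefore contribute to LFV but not to the EDMs. Expanding $m^2_{\tilde E}$ about its flavour-blind part $r$ gives
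$$
d_i=e\kappa\,{\rm Im}\Big(m\,a_L\,f[r,m^2_{\tilde L}]-\mu\tan\beta\;\delta m^2_{\tilde E}\,m\,f[r,r,m^2_{\tilde L}]\Big)_{ii}.\tag{18}
$$
With (7)–(11), this is our main formula. It gives the $\tan\beta$-independent and the $\tan^3\beta$ parts of the EDMs to all orders in the leading logarithms. The omitted terms carry a further factor $y_\tau^2$ or $y_b^2$ relative to one of these two.

At order $t^3$ we can keep all the terms of (17). The off-diagonal part of (11) is $x^2Y_e(S_2-2t_SS_1)Y_e^\dagger$. The rotation to the mass basis adds real multiples of $Y_eS_1Y_e^\dagger$ to $a_E$ and $\delta m^2_{\tilde E}$. Such multiples drop out, because they are contracted with the first-order insertions $a_L=-A_0S_1$ or $\delta m^2_{\tilde L}=-X_1S_1$. We may therefore use $a_E=-2A_0Y_eS_2Y_e^\dagger$ and $\delta m^2_{\tilde E}=-X_2Y_eS_2Y_e^\dagger$.

Products of first-order insertions alone give no EDM. They are diagonal on the right-handed line and proportional to a single Hermitian matrix on the left-handed line. Hence
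$$
\frac{d_i}{e\kappa m_i}=f_{21}C_i-\big(2A_0X_1f_{21}+A_0X_2f_{12}+\tilde AX_1X_2f_{22}\big)\sum_jy_j^2J_{ij},\tag{19}
$$
where $f_{pq}$ has $p$ left and $q$ right squared slepton masses as its arguments. The $\mu\tan\beta$ term agrees with [6], as quoted in Eq. (8) of [7].

Result 1 also has a consequence that needs no expansion in logarithms.

**Result 4.** *Keep the part of (17) linear in $Y_e$, as is appropriate at small $\tan\beta$. Let $m_+^2$ and $m_-^2$ be the largest and smallest eigenvalues of $m^2_{\tilde L}$. For any $Y$, any heavy spectrum and any loop order in the soft terms, $\sum_id_i/m_i=0$ and*
$$
|d_e|\le\frac{e\,m_eG_F}{\sqrt{48\pi^3\alpha}}\;\frac{m_+^2-m_-^2}{2m_+m_-}
\left[\sum_{l=\mu,\tau}\frac{Br(l\to e\gamma)}{Br(l\to e\nu\bar\nu)}\right]^{1/2}.\tag{20}
$$

*Proof.* At this order the right-handed sector is flavour blind. So $D=mF$ with $F=-\kappa\,a_Lp+q$, where $p$ and $q$ are real functions of $m^2_{\tilde L}$ and
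$$
p(z)=-f[r,z]=\int_0^1\frac{u^2(1-u)\,du}{[(1-u)M_B^2+ur]\,[(1-u)M_B^2+uz]}>0 .
$$
By Result 1, ${\rm tr}F$ is real, which is the sum rule. Also $pF$ is Hermitian, so
$$
p_{ee}\,{\rm Im}F_{ee}=-\sum_{l\ne e}{\rm Im}(p_{el}F_{le}).
$$
Let $p_\pm$ be the extreme eigenvalues of $p$. The $ee$ entry of $(p_+-p)(p-p_-)\ge0$ gives
$$
\sum_{l\ne e}|p_{el}|^2\le(p_+-p_{ee})(p_{ee}-p_-)\le p_{ee}^2\,\frac{(p_+-p_-)^2}{4p_+p_-}.
$$
Since $p(z)$ decreases and $zp(z)$ increases, $p_+/p_-\le m_+^2/m_-^2$. Finally, the ratio of branching fractions in (20) is at least $48\pi^3\alpha|F_{le}|^2/G_F^2$. The Cauchy–Schwarz inequality now gives (20). ∎

We next ask which textures give the largest EDMs. At order $Y^2$ we have $a_L=-\sum_k\alpha_kK_k$ and $\delta m^2_{\tilde L}=-\sum_k\beta_kK_k$. This form persists when finite threshold terms are included in $\alpha_k$ and $\beta_k$. At order $Y^4$, both $C_i$ and $J_{ij}$ are therefore built from
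$$
I_{ij}={\rm Im}\Big[\Big(\sum_k\alpha_kK_k\Big)_{ij}\Big(\sum_k\beta_kK_k\Big)_{ji}\Big],\qquad i\neq j .
$$

**Result 5.** *Let ${\cal A}$ be the area of the smallest ellipse containing the origin and the points $(\alpha_k,\beta_k)$. Over all $Y$ with largest singular value at most $y$,*
$$
\max|I_{ij}|=\max\Big|\sum_{j}I_{ij}\Big|=\frac{y^4{\cal A}}{4\pi}.\tag{21}
$$
*For any number of singlets with masses between $M_1$ and $\Lambda$,*
$$
|J_{ij}|\le\frac{y^4t_1^3}{24\sqrt3},\qquad |J_{ij}|\le\frac{y^2t_1^2}{8}\,|(S_1)_{ij}| ,\tag{22}
$$
*and both constants are optimal.*

*Proof.* A unitary rotation of the two flavours other than $i$ reduces $\sum_jI_{ij}$ to one term, so it is enough to treat $I_{ij}$. Put $z_k=(K_k)_{ij}/y^2$, $z_0=-\sum_{k\ge1}z_k$ and $\alpha_0=\beta_0=0$.

The allowed $z_k$ are exactly those with $\sum_{k\ge0}|z_k|\le1$. For necessity, append the rows of $(1-Y^\dagger Y/y^2)^{1/2}$ to $Y/y$. The columns become orthonormal, the new rows contribute $z_0$ to the scalar product of columns $i$ and $j$, and Cauchy–Schwarz gives the inequality. For sufficiency, take $Y_{ki}=y|z_k|^{1/2}$ and $Y_{kj}=y|z_k|^{1/2}e^{i\arg z_k}$, with the third column zero. With the row $k=0$ included, the columns are orthogonal and have norm at most $y$. Deleting that row cannot increase a singular value.

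Set $w_k=\alpha_k+i\beta_k$. Then
$$
\frac{4I_{ij}}{y^4}=\Big|\sum_kw_kz_k\Big|^2-\Big|\sum_kw_k^*z_k\Big|^2 .
$$
Because $\sum_kz_k=0$ and $I_{ij}$ is antisymmetric in $\alpha$ and $\beta$, area-preserving affine maps of the points leave $|I_{ij}|$ unchanged. For collinear points both sides of (21) vanish. Otherwise we may take the ellipse to be a disc $|w|\le\rho$, and then $|I_{ij}|\le y^4\rho^2/4$.

By John's theorem [15], if this disc is the smallest enclosing ellipse, there are weights $c_k\ge0$ on the points with $|w_k|=\rho$ such that $\sum c_k=1$ and $\sum c_kw_k=\sum c_kw_k^2=0$. The choice $z_k=c_kw_k^*/\rho$ attains the bound. This proves (21).

For $J_{ij}$ the points are $(t_k,t_k^2)$. Let $\sigma=2t/t_1-1\in[-1,1]$. The inequality
$$
\sigma^2+3\big(\sigma^2-\tfrac23\big)^2=\tfrac43-3\sigma^2(1-\sigma^2)\le\tfrac43
$$
puts them in an ellipse of area $\pi t_1^3/(6\sqrt3)$, which gives the first bound in (22). Equality holds for two singlets coupled to the flavours $(i,j)$ with
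$$
Y=\frac y{\sqrt3}\begin{pmatrix}1&e^{2\pi i/3}\\1&e^{-2\pi i/3}\end{pmatrix},\qquad M_2=\sqrt{\Lambda M_1}.\tag{23}
$$

For the second bound, note that $J_{ij}$ is unchanged by $S_2\to S_2-t_1S_1$, and that
$$
(S_2-t_1S_1)_{ij}=y^2\sum_{k\ge0}\big(t_k^2-t_1t_k+\tfrac18t_1^2\big)z_k ,\qquad t_0=0 .
$$
Each bracket has modulus at most $t_1^2/8$. To approach equality, take $t_2=t_1/2$, $z_1=z_0^*=e^{i\delta}/(2+2\cos\delta)$ and $z_2=-2\,{\rm Re}\,z_1$. Then $(S_1)_{ij}$ is imaginary and of order $\delta$, while $(S_2-t_1S_1)_{ij}$ is real and tends to $y^2t_1^2/8$ as $\delta\to0$. ∎

At lowest order the LFV amplitudes are proportional to $(S_1)_{ij}$. The largest EDM allowed at order $Y^4$ therefore falls as the square root of the branching ratio, a scaling anticipated in [7]. The limit of [8] falls as its first power. The textures just constructed exceed that limit for small $\delta$, so its no-cancellation assumption cannot be removed.

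The present limits are $|d_e|<4.1\times10^{-30}\,e$ cm [16], $Br(\mu\to e\gamma)<1.5\times10^{-13}$ [17] and $Br(\tau\to e\gamma)<3.3\times10^{-8}$ [18]. In (20), the $\mu$ and $\tau$ channels allow $1.4\times10^{-29}$ and $1.5\times10^{-26}\,e$ cm respectively, times the slepton splitting factor. These and the following numbers are direct evaluations of our formulae. We have not integrated the RGEs numerically.

To show the size of the new terms in (14), take $m_0=100$ GeV and $m_{1/2}=300$ GeV, as in the first example of [4]. With $3g_2^2=1.54$, $G=1.85$ and $T=0.75$, the values of $\Omega$ in units of $10^6$ GeV$^3$ are:

| $A_0$ (GeV) | $-300$ | $-100$ | $0$ | $100$ | $300$ |
|---|---|---|---|---|---|
| Part found in [7] | $-28$ | $9$ | $14$ | $9$ | $-28$ |
| Eq. (14) | $-93$ | $-21$ | $17$ | $43$ | $26$ |

The coefficient grows by up to a factor of about five, and in two cases it changes sign. These ratios are unchanged if all soft masses are scaled up together.

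For absolute sizes, set the bino mass, the slepton masses and $\mu$ equal to $\tilde m$. Then $f_{21}=1/(20\tilde m^6)$ and $f_{22}=-1/(30\tilde m^8)$. By (22), the $\Omega$ and $\tan^3\beta$ terms of (19), for mixing with the $\tau$, reach at most
$$
\big(|d_e|,\,|d_\mu|\big)\simeq\big(1.0\times10^{-29},\;2.1\times10^{-27}\big)\;|\xi|\,y^4t_1^3\Big(\frac{1\ {\rm TeV}}{\tilde m}\Big)^2e\ {\rm cm},\tag{24}
$$
$$
\xi=\frac{\Omega}{2\tilde m^3}-\frac{2y_\tau^2\tan\beta\,X_1X_2}{3\tilde m^4}.
$$
Take $y=1$, $\tan\beta=50$, $A_0=0$ and $m_0=\tilde m=1$ TeV, so that $|\xi|\approx150$. The maximal $|d_e|$ is then about $2\times10^{-31}\,e$ cm for $M_1=4\times10^{14}$ GeV. For $M_1=10^{10}$ GeV it is about $10^{-29}\,e$ cm, comparable to the present limit, while the maximal $|d_\mu|$ is about $2\times10^{-27}\,e$ cm. These are lowest-order estimates, and at such couplings precise values require (18). With $(i,j)=(e,\tau)$ the texture (23) conserves muon number, so it gives no $\mu\to e\gamma$.

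The degenerate effect is not small in comparison. For $M=4\times10^{14}$ GeV, the texture (16) normalized to largest singular value one gives $C_e\simeq3.5\times10^{-6}A_0^3\sin2\varphi$. With $y=1$ and the same lightest mass, the $\Omega$ term of (13) cannot exceed $1.5\times10^{-6}|\Omega|$ for any non-degenerate spectrum.

Our results have the following limits. Equation (18) does not resum the $\tau$ and $b$ Yukawa couplings, and (15) is only the first term for degenerate masses. Result 5 concerns order $Y^4$. We have also not fitted the extremal textures to oscillation data. For $y\sim1$ and $M_1$ well below $10^{14}$ GeV, small neutrino masses require cancellations. These can be arranged by replacing each singlet in (23) with a Dirac pair, but for three singlets fitted to data (22) is only an upper bound.

In conclusion, we have solved for the leading logarithms of the lepton EDMs in the supersymmetric seesaw model, for arbitrary neutrino Yukawa couplings and heavy masses. The diagonal $A$ terms are real to all orders, and the EDMs arise from misalignments that follow from one algebraic matrix function. Its first term already corrects the known coefficient substantially. Degenerate heavy neutrinos can give EDMs of comparable size, sensitive to the remaining leptogenesis phases. The largest effect at order $Y_\nu^4$ is given exactly by (21), and at small $\tan\beta$ the electron EDM is bounded by radiative lepton decays to all orders in $Y_\nu$.

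**References**

[1] P. Minkowski, Phys. Lett. B 67 (1977) 421; M. Gell-Mann, P. Ramond and R. Slansky, in *Supergravity* (North-Holland, 1979); T. Yanagida, KEK Report 79-18 (1979); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. 44 (1980) 912.

[2] F. Borzumati and A. Masiero, Phys. Rev. Lett. 57 (1986) 961.

[3] A. Romanino and A. Strumia, Nucl. Phys. B 622 (2002) 73, hep-ph/0108275.

[4] J. Ellis, J. Hisano, M. Raidal and Y. Shimizu, Phys. Lett. B 528 (2002) 86, hep-ph/0111324.

[5] I. Masina, Nucl. Phys. B 671 (2003) 432, hep-ph/0304299.

[6] Y. Farzan and M. E. Peskin, Phys. Rev. D 70 (2004) 095001, hep-ph/0405214.

[7] D. A. Demir and Y. Farzan, hep-ph/0508236.

[8] F. R. Joaquim, I. Masina and A. Riotto, hep-ph/0701270; see also I. Masina and C. A. Savoy, hep-ph/0501166.

[9] S. P. Martin and M. T. Vaughn, Phys. Rev. D 50 (1994) 2282.

[10] G. F. Giudice and R. Rattazzi, Nucl. Phys. B 511 (1998) 25; N. Arkani-Hamed, G. F. Giudice, M. A. Luty and R. Rattazzi, Phys. Rev. D 58 (1998) 115005.

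[11] G. F. Giudice, P. Paradisi and A. Strumia, arXiv:1003.2388.

[12] S. Bertolini and F. Vissani, Phys. Lett. B 324 (1994) 164, hep-ph/9311293.

[13] D. I. Kazakov, Phys. Lett. B 449 (1999) 201.

[14] C. Smith and S. Touati, Nucl. Phys. B 924 (2017) 417.

[15] F. John, in *Studies and Essays Presented to R. Courant on his 60th Birthday* (Interscience, 1948), p. 187.

[16] T. S. Roussy et al., Science 381 (2023) 46.

[17] MEG II Collaboration, arXiv:2504.15711.

[18] B. Aubert et al. (BaBar Collaboration), Phys. Rev. Lett. 104 (2010) 021802.
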